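# Optimal convergence rates for the Euler scheme of obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme with oblique projections for the reflected BSDEs of optimal switching. The coefficients and switching costs are only Lipschitz, the driver depends on $Z$, and the diffusion may be degenerate. On any time grid of mesh $h$, we prove that the error is $O(h^{1/2})$ for $Y$ and $O(h^{1/4})$ for $Z$. The best previous orders in this setting were $1/4$ and $1/12$, with logarithmic losses. We also show that both new orders are optimal.

## 1. Setting and results

### 1.1 The equation and the scheme

Let $W$ be a $q$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. Write $E_t=E[\,\cdot\,|\mathcal F_t]$ and $\langle x\rangle=1+|x|$. Vectors indexed by the modes $i\in\{1,\dots,d\}$ carry the **maximum norm**. All other vectors carry the Euclidean norm.

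Let $X$ be the $\mathbb R^m$-valued solution of $dX_t=b(X_t)dt+\sigma(X_t)dW_t$, $X_0=x_0$. We consider the system

$$
\begin{cases}
Y^i_t=g^i(X_T)+\int_t^T f^i(X_s,Y_s,Z^i_s)\,ds-\int_t^T Z^i_s\cdot dW_s+K^i_T-K^i_t,\\[2pt]
Y^i_t\ge \max_{j\ne i}\{Y^j_t-c^{ij}(X_t)\},\\[2pt]
\int_0^T\big(Y^i_t-\max_{j\neq i}\{Y^j_t-c^{ij}(X_t)\}\big)\,dK^i_t=0,
\end{cases}\tag{1}
$$

where each $K^i$ is continuous and nondecreasing, with $K_0^i=0$.

**Assumption (A).** For some $L\ge1$, the functions $b,\sigma,f^i,g^i,c^{ij}$ are $L$-Lipschitz in each argument and bounded by $L$ at the origin. Moreover $c^{ii}=0$, $g^i\ge g^j-c^{ij}$, and
$$c^{ij}\ge 1/L,\qquad c^{ij}+c^{jl}-c^{il}\ge 1/L\qquad (i\ne j,\ j\ne l).$$

This is the assumption of [6]. Under it, (1) has a unique square-integrable solution; see [4, 6], which extend [10, 11].

Take any grid $0=t_0<\dots<t_n=T$ and any $h$ with $h_k:=t_{k+1}-t_k\le h\le 1/(2L)$. Write $E_k=E_{t_k}$ and $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. Let $(\bar X_k)$ be the Euler scheme of $X$. Fix $R\in(0,\infty]$, and let $h_kH_k$ be $\Delta W_k$ with each coordinate truncated to $[-R,R]$. The scheme is $\bar Y_n=\tilde Y_n=g(\bar X_n)$ and

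$$
\begin{aligned}
\bar Z^i_k&=E_k[\bar Y^i_{k+1}H_k],\\
\tilde Y^i_k&=E_k\bar Y^i_{k+1}+h_kf^i(\bar X_k,\tilde Y_k,\bar Z^i_k),\\
\bar Y^i_k&=\max_j\{\tilde Y^j_k-c^{ij}(\bar X_k)\}.
\end{aligned}\tag{2}
$$

For $R=\infty$ this is the scheme of Chassagneux, Elie and Kharroubi [5]. For $R<\infty$ it is that of Chassagneux and Richou [6]. In both cases we project at every step.

Let $u(t,x)$ be the initial value of $Y$ when $X$ starts from $x$ at time $t$. Define $\bar u_k,\tilde u_k$ in the same way, so that $\bar Y_k=\bar u_k(\bar X_k)$ and $\tilde Y_k=\tilde u_k(\bar X_k)$.

### 1.2 Previous and new results

The table compares bounds on the mean-square errors
$$\mathcal E_Y=\max_kE|Y_{t_k}-\bar Y_k|^2,\qquad \mathcal E_Z=E\sum_{i,k}\int_{t_k}^{t_{k+1}}|Z^i_s-\bar Z^i_k|^2ds .$$

| Source | Driver | $\mathcal E_Y$ | $\mathcal E_Z$ |
|---|---|---|---|
| [5, Thm 5.4(i)] | $f^i(x,y^i,z^i)$, bounded in $z$ | $(\log\frac1h)^{-1/2+\varepsilon}$ † | $(\log\frac1h)^{-1/2+\varepsilon}$ † |
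| [5, Thm 5.4(ii),(iii)] | $f^i(x,y^i)$ | $h^{1-\varepsilon}$ | $h^{1/3-\varepsilon}$ † |
| [6, Thm 1.1] | as in (A) | $h^{1/2}\log\frac1h$ | $h^{1/6}(\log\frac1h)^{1/2}$ |
| **This paper** | as in (A) | $h$ | $h^{1/2}$ |

Entries marked † require extra regularity of the costs. In the second and third rows, the two bounds use different sets of projection dates, and the losses by $\varepsilon$ or a logarithm disappear for constant costs.

To our knowledge, [6] is the best previous result under (A). For drivers $f^i(x)$ and state-dependent costs, Gassiat, Kharroubi and Pham [8] bound the error on the value function by $(h\log\frac1h)^{1/2}$. They also allow $X$ to depend on the mode, which we do not.

**Theorem 1.** Assume (A) and let $p\ge2$. There are constants $C,\kappa$, depending only on $L,T,R,m,d,q,p$, such that:

**(a)** for all $k$ and $x$,
$$|u(t_k,x)-\bar u_k(x)|+|u(t_k,x)-\tilde u_k(x)|\le C\langle x\rangle^\kappa\sqrt h;$$

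**(b)** the strong error satisfies
$$\Big\|\max_k\big(|Y_{t_k}-\bar Y_k|+|Y_{t_k}-\tilde Y_k|\big)\Big\|_p+\max_{k<n}\sup_{t\in[t_k,t_{k+1}]}\|Y_t-\bar Y_k\|_p\le C\langle x_0\rangle^\kappa\sqrt h;$$

**(c)** $\mathcal E_Z\le C\langle x_0\rangle^\kappa\sqrt h$.

**Theorem 2 (optimality).** There are data satisfying (A), with $d=2$, $T=1$, $f=0$ and $X=x_0+W$ one-dimensional, and a constant $c_0>0$, such that:

**(a)** on the uniform grid with $n\ge5$ steps, $u^1(0,1)-\bar u^1_0(1)\ge c_0n^{-1/2}$;

**(b)** for $x_0=0$, every grid with $n$ steps and all $\mathcal F_{t_k}$-measurable $\xi_k$,
$$E\sum_k\int_{t_k}^{t_{k+1}}|Z^1_s-\xi_k|^2ds\ge c_0n^{-1/2}.$$

Optimality is meant within the class (A). We do not claim it for smooth costs.

**Corollary 3.** Theorem 1 also holds for the scalar reflected BSDE with constraint $Y_t\ge\psi(X_t)$ and projection step $\bar Y_k=\max\{\tilde Y_k,\psi(\bar X_k)\}$. Here $b,\sigma,f,g,\psi$ are $L$-Lipschitz and bounded by $L$ at the origin, and $g\ge\psi$.

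In the scalar case, order $1/2$ for $Y$ with a Lipschitz obstacle is classical when $f$ does not depend on $z$ [1]. For $z$-dependent drivers, [2, 13] obtain order $1/4$ for differentiable obstacles. The bound is improved in [2] for $C_b^2$ obstacles with Lipschitz second derivative.

### 1.3 Method

The usual analysis [15] bounds the error on $Y$ by the $L^2$-regularity of $Z$. By Theorem 2(b), that approach cannot go beyond order $1/4$. We use three steps instead.

1. Up to $O(\sqrt h)$ in $L^1$, $Z$ equals on each time step a function of $X$ with Lipschitz constant of order $h^{-1/2}$ (Section 3).
2. Riemann sums of such functions have error $O(\sqrt h)$, even for degenerate diffusions (Section 4).
3. The error of the scheme is controlled by the *signed* partial sums of the local errors (Section 5).

We use the switching strategies of [11] and the linearization with bounded weights of [6]. The decomposition in Lemma 9 follows McLeish's mixingale argument [14] and is related to stochastic sewing [12]. See [3] for quadrature estimates with nondegenerate noise. Absorbing most of a perturbation by a shift of the noise, as in Lemma 8, is in the spirit of [9].

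## 2. Preliminaries

The constants $C,\kappa$ may change from line to line. They depend on $T$ only through an upper bound. We write $A\lesssim B$ for $A\le C\langle x_0\rangle^\kappa B$. Every estimate therefore applies to the problem restarted from any time and point, and hence conditionally, by the Markov property.

Let $(P_t)$ be the semigroup of $X$, let $X^x$ start from $x$, and put $X^*=\sup_{s\le T}\langle X_s\rangle$. On bounded time intervals we have the standard estimates

$$
\begin{gathered}
\big\|\sup_{s\le t}|X^x_s-x|\big\|_p\le C\langle x\rangle\sqrt t,\qquad \|X^x_t-x-\sigma(x)W_t\|_p\le C\langle x\rangle t,\\
\big\|\sup_{s\le t}|X^x_s-X^{x'}_s|\big\|_p\le C|x-x'|,\qquad \big\|\max_k|X_{t_k}-\bar X_k|\big\|_p\le C\langle x_0\rangle\sqrt h .
\end{gathered}\tag{3}
$$

The vector $h_kH_k$ is centered, with covariance at most $h_kI$, and $|h_kH_k-\Delta W_k|\le|\Delta W_k|^3/R^2$. Hence, for scalar $\xi\in L^2$,

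$$h_k|E_k[\xi H_k]|^2\le \operatorname{Var}_k(\xi),\qquad \|h_kH_k-\Delta W_k\|_2\le Ch_k^{3/2}.\tag{4}$$

We use two elementary inequalities. The first is Garsia's lemma. If $(A_k)$ is a finite nonnegative sequence in $L^p$, adapted to a filtration $(\mathcal G_k)$, then

$$E\Big[\sum_{j\ge k}A_j\Big|\mathcal G_k\Big]\le\Xi\ \text{ for all }k\quad\Longrightarrow\quad\Big\|\sum_kA_k\Big\|_p\le p\|\Xi\|_p.\tag{5}$$

Indeed, with $S_k=\sum_{j\le k}A_j$, we have $(\sum A_k)^p\le p\sum_k(S_k^{p-1}-S_{k-1}^{p-1})\sum_{j\ge k}A_j$. Take expectations and apply Hölder's inequality.

Second, every adapted real sequence $(A_k)$ in $L^2$ satisfies

$$E\sum_{k<n}\operatorname{Var}_k(A_{k+1})\le EA_n^2+2E\Big[\max_k|A_k|\sum_{k<n}|A_k-E_kA_{k+1}|\Big].\tag{6}$$

This follows by summing $\operatorname{Var}_k(A_{k+1})\le E_kA_{k+1}^2-A_k^2+2A_k(A_k-E_kA_{k+1})$.

### 2.1 The continuous equation

Put
$$f^i_s=f^i(X_s,Y_s,Z^i_s),\qquad V_t=\sum_i\Big(K^i_t+\int_0^t|f^i_s|ds\Big),\qquad G_s(i,l)=Y^i_s-Y^l_s+c^{il}(X_s)\ge0 .$$

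The *optimal strategy from $(t,i)$* starts with $\theta_0=t$ and $\iota_0=i$. Let $\theta_{j+1}$ be the first $s\in[\theta_j,T]$ at which $G_s(\iota_j,l)=0$ for some $l\ne\iota_j$, and let $\iota_{j+1}$ be the smallest such $l$. Set $\theta_{j+1}=\infty$ if there is no such time.

If $l\ne i$ and $G_s(i,l)=0$, then (A) gives $G_s(l,l')\ge1/L$ for all $l'\neq l$. By uniform continuity of the paths, $N^{t,i}=\#\{j\ge1:\theta_j<T\}$ is therefore finite.

Set $a_t=i$ and $a_s=\iota_j$ on $(\theta_j,\theta_{j+1}]$. Since $K^{\iota_j}$ is constant between $\theta_j$ and $\theta_{j+1}$, for $t\le s\le s'\le T$ we have

$$Y_s^{a_s}=Y_{s'}^{a_{s'}}+\int_s^{s'}f_r^{a_r}dr-\int_s^{s'}Z_r^{a_r}\cdot dW_r-\sum_{j\ge1:\ s\le\theta_j<s'}c^{\iota_{j-1}\iota_j}(X_{\theta_j}).\tag{7}$$

Finally, define
$$M_{r,r'}=u(r,\cdot)-P_{r'-r}u(r',\cdot),\qquad 0\le r\le r'\le T .$$

**Lemma 4.**

(i) $|Y_t|\le C\langle X_t\rangle$ and $\|V_T\|_p+\|N^{t,i}\|_p\le C\langle x_0\rangle$.

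(ii) $Y_t=u(t,X_t)$ and $|u(t,x)-u(t,x')|\le C(\langle x\rangle+\langle x'\rangle)|x-x'|$.

(iii) As $\ell\downarrow0$,
$$E\int_0^{T-\ell}\big|Z^i_s-\ell^{-1}E_s[Y^i_{s+\ell}(W_{s+\ell}-W_s)]\big|\,ds\to0.$$
Moreover $|Z^i_s|+|f^i_s|\le C\langle X_s\rangle^2$ almost everywhere.

(iv) For the optimal strategy from $(t,i)$ and deterministic $t\le s<s'\le T$,
$$E_s\big[K^{a_s}_{s'}-K^{a_s}_s+G_{s'}(a_s,a_{s'})\big]\le C\sqrt{s'-s}\;E_s\big[(X^*)^2\,\#\{j\ge1:s\le\theta_j<s'\}\big].$$

(v) $E_r|K_{r'}-K_r|\le C\langle X_r\rangle^3\sqrt{r'-r}$, and
$$|M_{r,r'}(x)|+|u(r,x)-u(r',x)|\le C\langle x\rangle^3\sqrt{r'-r}.$$

*Proof.* (i) Write $f^{a_s}_s=f^{a_s}(X_s,Y_s,0)+\beta_s\cdot Z^{a_s}_s$ with $|\beta|\le L$. Let $Q$ be the Girsanov measure associated with $\beta$ on $[t,T]$. Its density has all moments. Hence $\int Z^a\cdot(dW-\beta ds)$ is a $Q$-martingale, and $E^Q_t|\xi|\le C(E_t\xi^2)^{1/2}$.

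The costs are nonnegative, so (7) gives
$$Y^i_t\le E_t^Q\Big[|g(X_T)|+\int_t^T|f(X_s,Y_s,0)|ds\Big].$$
Since $K^i$ increases, (1) gives the same bound for $-Y^i_t$, with another such measure. Thus
$$|Y_t|^2\le CE_t\Big[\sup_{t\le s\le T}\langle X_s\rangle^2+\int_t^T|Y_s|^2ds\Big].$$
Gronwall's lemma, applied to $s\mapsto E_t|Y_s|^2$, gives the bound on $Y$.

Next, Itô's formula and (1) give
$$\int_0^T|Z^i|^2ds\le C(X^*)^2+CX^*V_T+2\Big|\int_0^T Y^iZ^i\cdot dW\Big|,$$
$$V_T\le CX^*+C\sum_i\Big(\int_0^T|Z^i|ds+\Big|\int_0^T Z^i\cdot dW\Big|\Big).$$
After localization, the Burkholder–Davis–Gundy and Young inequalities bound $(\int|Z^i|^2)^{1/2}$ and $V_T$ in $L^p$ by $C\langle x_0\rangle$. Finally, (7) gives $N^{t,i}/L\le2\sup|Y|+V_T+|\int_t^T Z^a\cdot dW|$.

(ii) Let primes denote the solution started from $x'$. Along the optimal strategy of $Y$, the primed solution satisfies (7) with $\ge$ in place of $=$. Subtract, linearize in $z$ as in (i), and then exchange the two solutions. With $N=\sum_i(N^{t,i}+N'^{\,t,i})$, this gives
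$$|Y_t-Y'_t|^2\le CE_t\Big[(1+N)^2\sup|X-X'|^2+\int_t^T|Y_s-Y'_s|^2ds\Big].$$
The Lipschitz bound follows from (i), (3) and Gronwall's lemma. The identity $Y_t=u(t,X_t)$ follows as usual from uniqueness: approximate $X_t$ by simple random variables and use the same stability estimate.

(iii) By (1), $\ell^{-1}E_s[Y^i_{s+\ell}(W_{s+\ell}-W_s)]$ differs from $\ell^{-1}E_s\int_s^{s+\ell}Z^i_rdr$ by at most
$$\ell^{-1}E_s\big[(V_{s+\ell}-V_s)|W_{s+\ell}-W_s|\big].$$
The $L^1(ds\,dP)$ norm of this bound is at most $E[V_T\sup_s|W_{s+\ell}-W_s|]$, which tends to $0$. The averages of $Z^i$ converge to $Z^i$ in $L^2(ds\,dP)$. This proves the limit. For the bound on $Z$, subtract $u^i(s+\ell,X_s)$ from $Y^i_{s+\ell}$ and use (ii) and (3).

(iv) Compare (7) with (1) for the fixed mode $a_s$. The triangle inequality for the costs gives
$$\sum_{s\le\theta_j<s'} c^{\iota_{j-1}\iota_j}(X_{\theta_j})\ge c^{a_sa_{s'}}(X_{s'})-L\sum_{s\le\theta_j<s'}|X_{s'}-X_{\theta_j}|,$$
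where $j\ge 1$ in the sums. Also $a_r=a_s$ until the first switch in $[s,s')$. So the left side of (iv) is at most
$$E_s\sum_{j\ge1}\mathbf 1_{\{s\le\theta_j<s'\}}\Big(L|X_{s'}-X_{\theta_j}|+2\int_{\theta_j}^{s'}|f_r|dr\Big).$$
Condition the $j$-th term on $\mathcal F_{\theta_j}$. By (3) and (iii), the bracket has conditional mean at most $C\sqrt{s'-s}\,\langle X_{\theta_j}\rangle^2$.

(v) Apply (iv) and (i) to the problem started at $(r,x)$ to bound the increment of $K$. For that problem, $M_{r,r'}(x)=E[\int_r^{r'}f_sds+K_{r'}-K_r]$, which bounds $M$. The last estimate follows from (ii) and (3). ∎

### 2.2 The scheme

A *discrete strategy from $(l,i)$* is an adapted sequence of modes $\alpha_l,\dots,\alpha_{n-1}$, with $\alpha_{l-1}:=i$. Its number of switches is $N(\alpha)=\#\{l\le k<n:\alpha_k\ne\alpha_{k-1}\}$. The *optimal* discrete strategy takes for $\alpha_k$ the smallest maximizer of $j\mapsto\tilde Y^j_k-c^{\alpha_{k-1}j}(\bar X_k)$.

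**Lemma 5.** We have $|\bar Y_k|+|\tilde Y_k|\le C\langle\bar X_k\rangle$ and $\big\|\sum_k|\bar Y_k-E_k\bar Y_{k+1}|\big\|_2\le C\langle x_0\rangle$. Optimal discrete strategies satisfy $\|N(\alpha)\|_p\le C\langle x_0\rangle$.

*Proof.* By (4) and the Cauchy–Schwarz inequality,
$$|E_k\xi|+Lh_k|E_k[\xi H_k]|\le(1+L^2h_k)^{1/2}(E_k\xi^2)^{1/2}.$$
Hence
$$|\tilde Y_k|\le(1+Ch_k)(E_k|\bar Y_{k+1}|^2)^{1/2}+Ch_k\langle\bar X_k\rangle.\tag{8}$$
Since $\tilde Y^i_k\le\bar Y^i_k\le\max_j\tilde Y^j_k$, we have $|\bar Y_k|\le|\tilde Y_k|$. Iterating (8) in conditional $L^2$ proves the first bound.

Fix $i$ and let $\bar f^i_k$ be the value of the driver in (2). Put $d_k=\bar Y^i_k-E_k\bar Y^i_{k+1}$ and $\mathcal V=E\sum_k\operatorname{Var}_k(\bar Y^i_{k+1})$. Since $d_k\ge h_k\bar f^i_k$,
$$\sum_k|d_k|\le \bar Y^i_0-\bar Y^i_n+\sum_k(\bar Y^i_{k+1}-E_k\bar Y^i_{k+1})+2\sum_kh_k|\bar f^i_k| .$$
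By (4), both $\sum h_k|\bar f_k^i|$ and $\sum|d_k|$ have $L^2$ norm at most $C(\langle x_0\rangle+\sqrt{\mathcal V})$. Then (6) gives $\mathcal V\le C\langle x_0\rangle(\langle x_0\rangle+\sqrt{\mathcal V})$, so $\mathcal V\le C\langle x_0\rangle^2$. This proves the second bound.

For the optimal strategy,
$$c^{\alpha_{k-1}\alpha_k}(\bar X_k)=E_k\bar Y^{\alpha_k}_{k+1}-\bar Y_k^{\alpha_{k-1}}+h_k\bar f_k^{\alpha_k}.$$
Summing and using the conditional form of the previous bounds gives $E_k\sum_{j\ge k}\mathbf 1_{\{\alpha_j\ne\alpha_{j-1}\}}\le C\langle\bar X_k\rangle$. Now apply (5). ∎

## 3. The structure of $Z$

Call a function $F$ *$h$-regular* if
$$|F(x)|\le C\langle x\rangle^2,\qquad |F(x)-F(x')|\le Ch^{-1/2}(\langle x\rangle+\langle x'\rangle)|x-x'|.$$
Put $\hat Z^i_k=h_k^{-1}E_k[Y^i_{t_{k+1}}\Delta W_k]$. By Lemma 4(ii), $|\hat Z^i_k|\le C\langle X_{t_k}\rangle^2$. In this section we fix a mode $i$ and drop it from the notation.

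**Proposition 6.** There are $h$-regular functions $z_k:\mathbb R^m\to\mathbb R^q$, independent of the starting time and point, such that

$$E\sum_k\int_{t_k}^{t_{k+1}}\big(|Z_s-z_k(X_s)|+|\hat Z_k-z_k(X_{t_k})|\big)ds\lesssim\sqrt h,\tag{9}$$

$$E\sum_k\int_{t_k}^{t_{k+1}}|z_k(X_s)-z_k(X_{t_k})|^2ds\lesssim\sqrt h.\tag{10}$$

Let $\varphi_v$ be the density of $N(0,vI_q)$. Freezing the diffusion coefficient at $x$, define
$$U^x_r(w)=u(r,x+\sigma(x)w),\qquad D^x_{r,r'}=U^x_r-\varphi_{r'-r}*U^x_{r'},$$
$$\mathsf z_v(r,x)=(\nabla\varphi_v*U^x_r)(0)=v^{-1}E[U^x_r(W_v)W_v].$$

The semigroup property of $\varphi$ gives
$$\nabla\varphi_v*U^x_r-\nabla\varphi_{v+r'-r}*U^x_{r'}=\nabla\varphi_v*D^x_{r,r'}.\tag{11}$$
For $v\in[\ell/2,3\ell]$ we have the pointwise bound
$$\varphi_v+\ell^{1/2}|\nabla\varphi_v|+\ell^{3/2}|\partial_v\nabla\varphi_v|\le C\varphi_{8\ell}.\tag{12}$$
Lemma 4(ii) and (3) give
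$$|U^x_r(w)-U^x_r(0)|\le C\langle x\rangle^2\langle w\rangle|w|,\tag{13}$$
$$\big|\ell^{-1}E_s[Y_{s+\ell}(W_{s+\ell}-W_s)]-\mathsf z_\ell(s+\ell,X_s)\big|\le C\langle X_s\rangle^2\sqrt\ell.\tag{14}$$

At time scale $\ell$, the defect $D$ can be of size $\sqrt\ell$. The next lemma shows that on average it is only of size $\ell$.

**Lemma 7.** Let $0<\ell\le T$ and let $I\subset[0,T]$ be a Borel set. Let $\tau\le r\le r'$ be Borel maps $I\to[0,T]$ whose values at $s$ lie in $[s-2\ell,s+2\ell]$. Then, for $p\in\{1,2\}$,
$$\int_IE\int_{\mathbb R^q}\big|D^{X_{\tau(s)}}_{r(s),r'(s)}(w)\big|^p\varphi_{8\ell}(w)\,dw\,ds\lesssim\ell^{(p+1)/2}.$$

*Proof.* Fix $s$. Put $\delta=r'-r\le4\ell$ and $y=x+\sigma(x)w$. Then
$$D^x_{r,r'}(w)-M_{r,r'}(y)=E\big[u(r',X^y_\delta)-u(r',y+\sigma(x)W_\delta)\big].$$
We have $|\sigma(y)-\sigma(x)|\le C\langle x\rangle|w|$. By (3) and Lemma 4(ii), the right side is therefore bounded in absolute value by $C\langle x\rangle^2\langle w\rangle^2(\delta+|w|\sqrt\delta)$.

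Choose $v=8\ell+r-\tau\in[8\ell,12\ell]$. The function $M_{r,r'}$ satisfies the Lipschitz bound of Lemma 4(ii). Using (3) again,
$$\|D^x_{r,r'}(W_v)-M_{r,r'}(X^x_v)\|_2\le C\langle x\rangle^2\ell .$$
Since $\varphi_{8\ell}\le C\varphi_v$, it follows that
$$\int|D^x_{r,r'}|^p\varphi_{8\ell}\le CP_v|M_{r,r'}|^p(x)+C\langle x\rangle^{2p}\ell^p.$$

Now set $x=X_\tau$ and take expectations. Our choice of $v$ gives $P_\tau P_v=P_{8\ell}P_r$, and $P_{8\ell}$ does not depend on $s$. So the quantity in the lemma is at most
$$CP_{8\ell}\Psi(x_0)+C\langle x_0\rangle^{2p}\ell^p,\qquad\text{where }\ \Psi(y)=\int_IP_{r(s)}|M_{r(s),r'(s)}|^p(y)\,ds.$$

Consider the solution started from $(0,y)$. It satisfies $|M_{r,r'}(X_r)|\le E_r[V_{r'}-V_r]$. By Lemma 4(v), it also satisfies $|M_{r,r'}(X_r)|\le C\langle X_r\rangle^3\sqrt\ell$. Fubini's theorem gives $\int_I(V_{r'(s)}-V_{r(s)})ds\le4\ell V_T$. Hence
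$$\Psi(y)\le C\ell^{(p+1)/2}E\big[(X^*)^{3(p-1)}V_T\big]\le C\langle y\rangle^4\ell^{(p+1)/2},$$
and the lemma follows. ∎

*Proof of Proposition 6.* Set
$$z_k=\mathsf z_h(t_k+h,\cdot)\ \text{ if } t_k+2h\le T,\qquad z_k=0\ \text{ otherwise}.$$
These functions are $h$-regular by (13) and Lemma 4(ii).

The steps with $t_k+2h>T$ have total length at most $2h$, so they contribute $\lesssim h$ to (9) and (10). Let $J$ be the union of the other steps, and let $\|\cdot\|_{(p)}$ be the norm of $L^p(J\times\Omega)$. For $s\in J$, let $k$ be the index with $s\in[t_k,t_{k+1})$, and put $\delta=s-t_k$. Since $T-s\ge h$ on $J$,
$$\int_J\frac{h\,ds}{T-s}\le C\sqrt h.\tag{15}$$

*Step 1: scales below $h$.* Let $\ell=2^{-j}h$ with $j\ge1$. Apply (11), (12) and Lemma 7 with $(\tau,r,r')=(s,s+\ell,s+2\ell)$. This gives
$$\|\mathsf z_\ell(s+\ell,X_s)-\mathsf z_{2\ell}(s+2\ell,X_s)\|_{(1)}\lesssim\sqrt\ell .$$
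Summing over $j$, and using (14) and Lemma 4(iii), we obtain
$$\|Z_s-\mathsf z_h(s+h,X_s)\|_{(1)}\lesssim\sqrt h.\tag{16}$$

Similarly, with $v=\max(h_k,\ell/2)$,
$$\mathsf z_{h_k}(t_{k+1},\cdot)-z_k=\sum_{\ell=2^{-j}h\ge h_k,\ j\ge0}\big[\mathsf z_v(t_k+v,\cdot)-\mathsf z_\ell(t_k+\ell,\cdot)\big].$$
For each $\ell$, use Lemma 7 on $I=\{s\in J:h_k\le\ell\}$ with the triple $(t_k,t_k+v,t_k+\ell)$. The corresponding term, evaluated at $X_{t_k}$, has $\|\cdot\|_{(1)}$ norm $\lesssim\sqrt\ell$. Together with (14), this proves $\|\hat Z_k-z_k(X_{t_k})\|_{(1)}\lesssim\sqrt h$.

*Step 2: freezing the time variable.* Apply (11), (12) and Lemma 7 with $\ell=h$ and the triple $(s,t_k+h,s+h)$. This gives
$$\|z_k(X_s)-\mathsf z_{h+\delta}(s+h,X_s)\|_{(1)}\lesssim\sqrt h.\tag{17}$$
For $\ell=2^jh\le T-s$ with $j\ge0$, put
$$\Theta_\ell=\mathsf z_{\ell+\delta}(s+\ell,X_s)-\mathsf z_\ell(s+\ell,X_s).$$
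By (16) and (17), it remains to bound $\Theta_h$. If $s+2\ell\le T$, then (11) gives
$$\Theta_\ell-\Theta_{2\ell}=\big((\nabla\varphi_{\ell+\delta}-\nabla\varphi_\ell)*D^{X_s}_{s+\ell,s+2\ell}\big)(0).$$
By (12), the kernel is bounded by $Ch\ell^{-3/2}\varphi_{8\ell}$. Lemma 7 then yields
$$\|(\Theta_\ell-\Theta_{2\ell})\mathbf 1_{\{s+2\ell\le T\}}\|_{(1)}\lesssim h\ell^{-1/2}.$$
These bounds sum to $\lesssim\sqrt h$.

The largest admissible $\ell$ exceeds $(T-s)/2$. The kernel has integral zero, so for this $\ell$, (13) gives $|\Theta_\ell|\le C\langle X_s\rangle^2h/(T-s)$. By (15), $\|\Theta_h\|_{(1)}\lesssim\sqrt h$. This proves (9).

*Step 3: proof of (10).* Write $x=X_{t_k}$, $\xi=W_s-W_{t_k}$ and $\Phi=\nabla\varphi_h*U^x_{t_k+h}$. Then $\Phi(0)=z_k(x)$. In the integrals defining $z_k(X_s)$ and $\Phi(\xi)$, the arguments of $u$ differ by
$$X_s-x-\sigma(x)\xi+(\sigma(X_s)-\sigma(x))w.$$
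So (3) and Lemma 4(ii) give $\|z_k(X_s)-\Phi(\xi)\|_2\lesssim\sqrt h$. It remains to show $\|\Phi(\xi)-\Phi(0)\|_{(2)}\lesssim h^{1/4}$.

Let $\phi$ have polynomial growth and let $\ell\ge h$. The Cauchy–Schwarz inequality gives $|\nabla^2\varphi_\ell*\phi|^2\le C\ell^{-2}\varphi_\ell*\phi^2$. Also $|w|^2\varphi_\delta(w)\le C\delta\varphi_{2\delta}(w)$. Therefore

$$
\begin{aligned}
E|\nabla\varphi_\ell*\phi(\xi)-\nabla\varphi_\ell*\phi(0)|^2
&\le\int_0^1E\big[|\xi|^2|\nabla^2\varphi_\ell*\phi(\lambda\xi)|^2\big]d\lambda\\
&\le \frac{C\delta}{\ell^2}\int_0^1\!\!\int\phi^2\varphi_{\ell+2\lambda^2\delta}\,dw\,d\lambda
\le\frac{Ch}{\ell^2}\int\phi^2\varphi_{8\ell}\,dw.
\end{aligned}\tag{18}
$$

Let $\ell^*$ be the largest $2^jh\le T-t_k$. By (11),
$$\Phi=\sum_{\ell=2^jh<\ell^*,\ j\ge 0}\nabla\varphi_\ell*D^x_{t_k+\ell,t_k+2\ell}+\nabla\varphi_{\ell^*}*\big(U^x_{t_k+\ell^*}-U^x_{t_k+\ell^*}(0)\big).$$
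Apply (18) to each term, conditionally on $\mathcal F_{t_k}$. By Lemma 7 with $p=2$, the term of scale $\ell$ contributes $\lesssim(h\ell^{-1/2})^{1/2}$ to $\|\Phi(\xi)-\Phi(0)\|_{(2)}$. These contributions sum to $\lesssim h^{1/4}$. By (13) and (15), the last term also contributes $\lesssim h^{1/4}$. ∎

## 4. Riemann sums along a degenerate diffusion

**Lemma 8.** If $F$ is $h$-regular, $0\le\delta\le h$ and $0<t\le T$, then
$$|P_{t+\delta}F(x)-P_tF(x)|\le C\langle x\rangle^2\big((h/t)^{3/4}+\sqrt h\big).$$

*Proof.* The case $t\le2h$ follows from the growth bound on $F$. Assume $t>2h$. Put $\lambda=(1+\delta/t)^{1/2}$ and $\epsilon=\lambda-1\le h/t$. Let
$$dX'=\lambda^2b(X')ds+\lambda\sigma(X')dW,\qquad X'_0=x.$$
By Brownian scaling, $P_{t+\delta}F(x)=EF(X'_t)$.

We imitate the extra noise $\epsilon W_t$ by the adapted drift
$$\gamma_s=\epsilon\int_0^{s\wedge(t-h)}\frac{dW_r}{t-r},\qquad 0\le s\le t.$$
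The stochastic Fubini theorem and the Itô isometry give
$$\int_0^t\gamma_sds=\epsilon W_{t-h},\qquad \Lambda^2:=E\int_0^t|\gamma_s|^2ds=q\epsilon^2\log\frac th,\qquad\|\gamma_s\|_4\le\frac{C\epsilon}{\sqrt{t-s}}.$$
Let $\bar\gamma$ equal $\gamma$ until $\int_0^\cdot|\gamma|^2$ reaches $1$, and $0$ afterwards. The event $A=\{\int_0^t|\gamma|^2<1\}$ satisfies $P(A^c)\le\Lambda^2$. Let
$$dX''=b(X'')ds+\sigma(X'')(dW+\bar\gamma\,ds),\qquad X''_0=x.$$
Since $\int|\bar\gamma|^2\le1$, the usual Gronwall argument gives $\|X''_s-x\|_p\le C\langle x\rangle\sqrt s$.

Let $\mathcal L$ be the stochastic exponential of $-\int\bar\gamma\cdot dW$. By Girsanov's theorem, $P_tF(x)=E[\mathcal L_tF(X''_t)]$. The Burkholder–Davis–Gundy and Hölder inequalities give $\|\mathcal L_t-1\|_{3/2}\le C\|\sup\mathcal L\|_6\Lambda\le C\Lambda$. Hence
$$|P_tF(x)-EF(X''_t)|\le C\langle x\rangle^2\Lambda.\tag{19}$$

Now put $B_s=\epsilon W_s-\int_0^s\bar\gamma_r\,dr$. Then
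$$X'_s-X''_s=\lambda^2\int_0^s[b(X')-b(X'')]dr+\lambda\int_0^s[\sigma(X')-\sigma(X'')]dW+\sigma(x)B_s+\mathcal J_s,\tag{20}$$
where
$$\mathcal J_s=(\lambda^2-1)\int_0^sb(X'')dr+\int_0^s[\sigma(X'')-\sigma(x)]dB.$$
The bounds on $\gamma$ and $X''$ give $\|B_s\|_2\le C\epsilon\sqrt t$ and $\|\mathcal J_s\|_2\le C\langle x\rangle\epsilon t$. By Gronwall's lemma, $\|X'_s-X''_s\|_2\le C\langle x\rangle\epsilon\sqrt t$ for $s\le t$. Inserting this back into (20) gives
$$\|X'_t-X''_t-\sigma(x)B_t\|_2\le C\langle x\rangle\epsilon t.$$

On $A$ we have $B_t=\epsilon(W_t-W_{t-h})$. Hence $\|(X'_t-X''_t)\mathbf 1_A\|_2\le C\langle x\rangle\epsilon(t+\sqrt h)$. Using the Lipschitz bound of $F$ on $A$ and its growth bound on $A^c$, we get
$$|EF(X'_t)-EF(X''_t)|\le C\langle x\rangle^2\big(h^{-1/2}\epsilon(t+\sqrt h)+\Lambda\big).$$
Here $h^{-1/2}\epsilon(t+\sqrt h)\le\sqrt h+h/t$ and $\Lambda\le C(h/t)^{3/4}$. Together with (19), this proves the lemma. ∎

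**Lemma 9.** Let $F_0,\dots,F_{n-1}$ be $h$-regular with a common constant. Put $\xi_s=F_k(X_s)-F_k(X_{t_k})$ for $s\in[t_k,t_{k+1})$. Then, for $p\ge2$,
$$\Big\|\sup_{t\le T}\Big|\int_0^t\xi_sds\Big|\Big\|_p\lesssim\sqrt h.$$

*Proof.* We first claim that, for $0\le\tau<s$,
$$\|E_\tau\xi_s\|_p\lesssim\Big(\frac h{s-\tau}\Big)^{3/4}+\sqrt h.\tag{21}$$
If $s-\tau\le2h$, this follows from $\|\xi_s\|_p\lesssim1$. Otherwise $t_k-\tau\ge(s-\tau)/2$, and Lemma 8 applies to $E_\tau\xi_s=(P_{s-\tau}F_k-P_{t_k-\tau}F_k)(X_\tau)$.

Let $\ell_j=2^jh$, and let $j^*$ be the least $j\ge0$ with $\ell_j\ge T$. Put
$$\tau_{-1}(s)=s,\qquad \tau_j(s)=(\lfloor s/\ell_j\rfloor-1)^+\ell_j\quad(j\ge0).$$
These times are nonincreasing in $j$, and $\tau_{j^*}=0$. Thus
$$\xi_s=E\xi_s+\sum_{j=0}^{j^*}\xi^j_s,\qquad \xi^j_s=E_{\tau_{j-1}(s)}\xi_s-E_{\tau_j(s)}\xi_s.$$
By (21), $\int_0^T|E\xi_s|ds\lesssim\sqrt h$.

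For $j\ge1$, either $\tau_{j-1}(s)=0$, in which case $\xi^j_s=0$, or $s-\tau_{j-1}(s)\ge\ell_{j-1}$. So (21) gives
$$\|\xi^j_s\|_p\lesssim2^{-3j/4}+\sqrt h,$$
and this is also true for $j=0$.

Fix $j$ and cut $[0,T)$ into the blocks $B_\nu=[\nu\ell_j,(\nu+1)\ell_j)\cap[0,T)$. The variable $\int_{B_\nu}\xi^j$ is $\mathcal F_{(\nu+1)\ell_j}$-measurable and has mean zero given $\mathcal F_{(\nu-1)^+\ell_j}$. The even blocks and the odd blocks therefore form two martingale difference sequences.

Apply the Burkholder and Minkowski inequalities to these two sequences. Bound the last, incomplete block by $\big(\sum_\nu(\int_{B_\nu}|\xi^j|)^2\big)^{1/2}$. We obtain
$$\Big\|\sup_t\Big|\int_0^t\xi^j_sds\Big|\Big\|_p\le C\Big(\sum_\nu\Big(\int_{B_\nu}\|\xi^j_s\|_pds\Big)^2\Big)^{1/2}\lesssim\sqrt{\ell_j}\,\big(2^{-3j/4}+\sqrt h\big).$$
The sum of the right side over $0\le j\le j^*$ is at most $C\sqrt h$. ∎

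Define the local errors and their maximal partial sum by
$$\zeta^i_k=\int_{t_k}^{t_{k+1}}f^i_sds-h_kf^i(X_{t_k},Y_{t_k},\hat Z^i_k),\qquad S^*=\max_{k\le n}\Big|\sum_{j<k}\zeta_j\Big|.$$

**Proposition 10.** For $p\ge2$ and every mode $i$,
$$\|S^*\|_p\lesssim\sqrt h,\qquad E\sum_k\int_{t_k}^{t_{k+1}}|Z^i_s-\hat Z^i_k|^2ds\lesssim\sqrt h.$$

*Proof.* Fix $i$, and let $A_k$ be the $k$-th integral in (9). It is $\mathcal F_{t_{k+1}}$-measurable and at most $Ch(X^*)^2$. Applying (9) from time $t_{k+1}$ gives
$$E_{k+1}\sum_{j\ge k}A_j\le C(X^*)^\kappa\sqrt h .$$
By (5), $\|\sum_kA_k\|_p\lesssim\sqrt h$.

The functions $F_k(x)=f^i(x,u(t_k,x),z^i_k(x))$ are $h$-regular. By Lemma 4(v),
$$\Big|\zeta^i_k-\int_{t_k}^{t_{k+1}}\big(F_k(X_s)-F_k(X_{t_k})\big)ds\Big|\le LA_k+Ch_k\sqrt h\,(X^*)^3.$$
Lemma 9 now proves the first claim.

For the second, $Z^i_s$, $\hat Z^i_k$ and $z^i_k(X_s)$ are all bounded by $C(X^*)^2$. Hence
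$$\int_{t_k}^{t_{k+1}}|Z^i_s-\hat Z^i_k|^2ds\le C(X^*)^2A_k+C\int_{t_k}^{t_{k+1}}|z^i_k(X_s)-z^i_k(X_{t_k})|^2ds.$$
Sum over $k$, and use the Cauchy–Schwarz inequality and (10). ∎

## 5. Proof of Theorem 1

Put $e_k=Y_{t_k}-\bar Y_k$, $\tilde e_k=Y_{t_k}-\tilde Y_k$ and $\mu^i_k=E_k[K^i_{t_{k+1}}-K^i_{t_k}]\ge0$. Let
$$\eta_k=|X_{t_k}-\bar X_k|+\sqrt h\,\big(\langle X_{t_k}\rangle^3+\langle\bar X_k\rangle\big),\qquad\eta^*=\max_k\eta_k.$$
By (3), $\|\eta^*\|_p\lesssim\sqrt h$.

*Step 1: linearization.* Subtracting (2) from (1) gives
$$\tilde e^i_k=E_k[e^i_{k+1}+\zeta^i_k]+\mu^i_k+h_k\big[f^i(X_{t_k},Y_{t_k},\hat Z^i_k)-f^i(\bar X_k,\tilde Y_k,\bar Z^i_k)\big].$$
Let $\omega_k=\Delta W_k\mathbf 1_{\{|\Delta W_k|\le1/L\}}$. It is centered, and $\|\omega_k-\Delta W_k\|_2\le Ch_k^{3/2}$. By (4) and the linear growth of $Y$ and $\bar Y$,
$$\big|\hat Z^i_k-\bar Z^i_k-h_k^{-1}E_k[e^i_{k+1}\omega_k]\big|\le C\eta_k.$$
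Also $|\zeta_k|\le Ch_k\sup_{[t_k,t_{k+1}]}\langle X\rangle^2$, so $E_k[|\zeta_k||\omega_k|]\le Ch_k\eta_k$.

Write the increment of $f^i$ in its last argument as $\beta^i_k\cdot(\hat Z^i_k-\bar Z^i_k)$, where $\beta^i_k$ is $\mathcal F_{t_k}$-measurable and $|\beta^i_k|\le L$. Put $\gamma^i_k=1+\beta^i_k\cdot\omega_k\in[0,2]$. We obtain
$$\tilde e^i_k=E_k\big[\gamma^i_k(e^i_{k+1}+\zeta^i_k)\big]+\mu^i_k+h_k\rho^i_k,\qquad|\rho_k|\le L|\tilde e_k|+C\eta_k,\tag{22}$$
where $\rho_k$ is $\mathcal F_{t_k}$-measurable. Lemma 4(v) gives $|\mu_k|\le C\eta_k$. Since $Lh_k\le1/2$, it follows that
$$|\tilde e_k|+|\rho_k|\le C\big(E_k|e_{k+1}|+\eta_k\big).\tag{23}$$

*Step 2: summation along a strategy.* Let $\alpha$ be a discrete strategy from $(l,i)$. Put
$$G_k=G_{t_k}(\alpha_{k-1},\alpha_k)\ge0,\qquad\bar G_k=\bar Y_k^{\alpha_{k-1}}-\tilde Y_k^{\alpha_k}+c^{\alpha_{k-1}\alpha_k}(\bar X_k)\ge0.$$
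Then
$$e_k^{\alpha_{k-1}}=\tilde e_k^{\alpha_k}+G_k-\bar G_k+\epsilon_k,\qquad|\epsilon_k|\le L\eta_k\mathbf 1_{\{\alpha_k\ne\alpha_{k-1}\}},\tag{24}$$
where $\epsilon_k=c^{\alpha_{k-1}\alpha_k}(\bar X_k)-c^{\alpha_{k-1}\alpha_k}(X_{t_k})$.

Define $\Gamma_l=1$ and $\Gamma_{k+1}=\Gamma_k\gamma_k^{\alpha_k}$. This is a nonnegative martingale, with $E_l\max_k\Gamma_k^2\le4e^{L^2T}$. Iterating (22) and (24) gives
$$e^i_l=E_l\sum_{k=l}^{n-1}\Gamma_k\big(G_k+\mu_k^{\alpha_k}-\bar G_k\big)+\mathcal R(\alpha),\tag{25}$$
where
$$\mathcal R(\alpha)=E_l\Big[\Gamma_n\Big(e_n^{\alpha_{n-1}}+\sum_{k=l}^{n-1}\big(\epsilon_k+\zeta_k^{\alpha_k}+h_k\rho_k^{\alpha_k}\big)\Big)\Big].$$
Here we used the martingale property to replace $\Gamma_k$ and $\Gamma_{k+1}$ by $\Gamma_n$.

Splitting the sum at the switching dates gives $|\sum_k\zeta_k^{\alpha_k}|\le2(N(\alpha)+1)S^*$. Suppose that $\|N(\alpha)\|_4\le C\langle x_0\rangle$. The conditional Cauchy–Schwarz inequality, (23) and Proposition 10 then give

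$$
\begin{aligned}
\|\mathcal R(\alpha)\|_2&\le C\|1+N(\alpha)\|_4\,\|\eta^*+S^*\|_4+C\sum_{k\ge l}h_k\|e_{k+1}\|_2\\
&\le C\langle x_0\rangle^\kappa\sqrt h+C\sum_{k\ge l}h_k\|e_{k+1}\|_2 .
\end{aligned}\tag{26}
$$

*Step 3: two choices of strategy.* For the optimal discrete strategy, $\bar G_k=0$. So (25) gives $e^i_l\ge\mathcal R(\alpha)$, and (26) applies by Lemma 5.

For the opposite bound, let $a$ be the optimal continuous strategy from $(t_l,i)$, and put $\alpha_k=a_{t_k}$ for $l\le k\le n$. Then $G_l=0$ and $N(\alpha)\le N^{t_l,i}$, so (26) applies again. Since $\Gamma_{k+1}\le2\Gamma_k$, Lemma 4(iv) gives
$$
\begin{aligned}
E_l\sum_{k=l}^{n-1}\Gamma_k(G_k+\mu_k^{\alpha_k})
&\le2E_l\sum_{k=l}^{n-1}\Gamma_k\big(\mu_k^{\alpha_k}+E_kG_{k+1}\big)\\
&\le C\sqrt h\,E_l\big[\max_k\Gamma_k\,(X^*)^2N^{t_l,i}\big].
\end{aligned}
$$
The last expression has $L^2$ norm $\lesssim\sqrt h$. As $\bar G_k\ge0$, (25) bounds $e^i_l$ from above by this expression plus $\mathcal R(\alpha)$.

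Combining the two bounds and summing over $i$, we get
$$\|e_l\|_2\le C\langle x_0\rangle^\kappa\sqrt h+C\sum_{k\ge l}h_k\|e_{k+1}\|_2.$$
Since $|e_n|\le L\eta^*$, the discrete Gronwall lemma and (23) give $\|e_l\|_2+\|\tilde e_l\|_2\lesssim\sqrt h$ for all $l$.

*Step 4: conclusion.* Apply the last bound at the initial time of the problem started from $(t_k,x)$. This proves (a). Next, write
$$e_k=\big[u(t_k,X_{t_k})-u(t_k,\bar X_k)\big]+\big[u(t_k,\bar X_k)-\bar u_k(\bar X_k)\big],$$
and likewise for $\tilde e_k$. Then (b) follows from (a), (3) and Lemma 4(ii),(v).

For (c), (4) gives
$$h_k|\hat Z^i_k-\bar Z^i_k|^2\le2\operatorname{Var}_k(e^i_{k+1})+Ch_k^2\langle X_{t_k}\rangle^2.$$
We have $|Y_{t_k}-E_kY_{t_{k+1}}|\le E_k[V_{t_{k+1}}-V_{t_k}]$. By (5) and Doob's inequality, the sum of these terms has $L^2$ norm at most $4\|V_T\|_2$. Together with Lemma 5, this gives $\|\sum_k|e_k-E_ke_{k+1}|\|_2\lesssim1$. So (6) and (b) yield
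$$E\sum_kh_k|\hat Z^i_k-\bar Z^i_k|^2\lesssim h+\big\|\max_k|e_k|\big\|_2\lesssim\sqrt h.$$
Adding the second estimate of Proposition 10 proves (c). ∎

## 6. Optimality and the scalar case

*Proof of Theorem 2.* Take $T=1$, $X=x_0+W$, $f=0$ and
$$c^{12}(x)=c^{21}(x)=1+2|x|,\qquad g^1(x)=-1-|x|,\qquad g^2=0.$$
By Tanaka's formula, the solution is
$$Y^1=-1-|X|,\qquad Z^1=-\operatorname{sgn}X,\qquad Y^2=Z^2=K^2=0,$$
with $K^1$ the local time of $X$ at $0$. Indeed, $Y^1=Y^2-c^{12}(X)$ exactly when $X=0$. Below, $c_0$ denotes a positive constant that may change.

(a) The scheme gives $\bar u^2_k=0$. Put $\mu(x)=E|x+W_h|-|x|\ge0$. The errors $w_k=u^1(t_k,\cdot)-\bar u^1_k$ satisfy
$$w_n=0,\qquad w_k(x)=\min\{|x|,\ \mu(x)+P_hw_{k+1}(x)\}.$$
Hence, with $x_0=1$,
$$w_0(1)=\min_\tau E\Big[\sum_{k<\tau}\mu(X_{t_k})+|X_{t_\tau}|\mathbf 1_{\{\tau<n\}}\Big],\tag{27}$$
where $\tau$ ranges over stopping times with values in $\{0,\dots,n\}$.

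Let $\nu$ be the first $k$ with $X_{t_k}\le2\sqrt h$. For $n\ge5$ we have $\nu\ge1$ and $P(\nu<n)\ge P(W_{1-h}\le-1)\ge c_0$.

A standard Gaussian $\xi$ satisfies $P(\xi>y+1)\le e^{-1/2}P(\xi>y)$ for $y\ge0$. Apply this to the last increment before $\nu$. It shows that the event
$$A=\{\nu<n,\ X_{t_\nu}\ge\sqrt h\}$$
has probability at least $(1-e^{-1/2})P(\nu<n)$.

On $A$ there are two cases. If $\tau\le\nu$, the cost in (27) is at least $|X_{t_\tau}|\ge\sqrt h$. If $\tau>\nu$, it is at least $\mu(X_{t_\nu})$, which is at least $c_0\sqrt h$ by Brownian scaling. The cost is always nonnegative, so $w_0(1)\ge c_0\sqrt h$.

(b) Let $x_0=0$ and $s\in[t_k+h_k/2,t_{k+1}]$. On the event $\{|W_{t_k}|\le\sqrt{h_k}\}$ we have $\operatorname{Var}_k(\operatorname{sgn}W_s)\ge c_0$. This event has probability at least $P(|W_1|\le\sqrt{h_k})\ge c_0\sqrt{h_k}$. The error in (b) is therefore at least $c_0\sum_kh_k^{3/2}$. By Jensen's inequality, this is at least $c_0n^{-1/2}$. ∎

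*Proof of Corollary 3.* The scalar equation has a unique solution, and it satisfies $|Y_t|\le C\langle X_t\rangle$ [7].

For the scheme, (8) still holds, and $|\bar Y_k|\le\max\{|\tilde Y_k|,L\langle\bar X_k\rangle\}$. Put $B_n=L$ and $B_k=(1+Ch_k)B_{k+1}+Ch_k$. Backward induction gives
$$\max\{|\bar Y_k|,|\tilde Y_k|\}\le B_k\big(E_k\max_{j\ge k}\langle\bar X_j\rangle^2\big)^{1/2}\le C\langle\bar X_k\rangle.$$

Add a second mode with $f^2=g^2=0$, $c^{12}=-\psi$ and $c^{21}=+\infty$. Then (1) and (2) are the scalar equation and its scheme, with second component zero. Every strategy used above switches at most once, from mode 1 to mode 2, so $c^{21}$ never enters an estimate.

Apart from well-posedness, the condition $c^{ij}\ge1/L$ was used only for the linear growth bounds and the bounds on the number of switches in Lemmas 4 and 5. We have just checked both. The rest of the proof of Theorem 1 applies unchanged. ∎
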